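\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\ob}{\overline{\mathcal{O}}}
\newcommand{\cb}{\overline{C}}
\newcommand{\rb}{\overline{R}}
\newcommand{\gb}{\overline{g}}
\newcommand{\ww}{\omega}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\eb}{\overline{\mathscr{E}}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\shom}{\mathcal{H}{\rm om}}
\DeclareMathOperator{\cliff}{Cliff}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
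\newtheorem{lem}[thm]{Lemma}
\newtheorem*{noe}{Max Noether's Theorem for integral curves}
\newtheorem*{grl}{Green--Lazarsfeld's Theorem}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title[Max Noether's theorem for torsion free sheaves]{Max Noether's theorem for torsion free sheaves on integral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Max Noether's theorem from the dualizing sheaf of an integral curve to all very ample torsion free sheaves of rank 1 whose Clifford index is smaller than that of the curve. Thus the normal generation theorem of Green and Lazarsfeld holds with arbitrary singularities and in any characteristic. The result covers tensor powers with their torsion, as well as incomplete linear systems, and in this form the bound is sharp on every curve of genus at least 4. We also compute the corank of $H^0(\sF)\otimes H^0(\ww)\to H^0(\sF\ww)$ for every globally generated torsion free sheaf $\sF$ of rank 1. The main tool is the Segre--Nagata inequality, which we prove for all torsion free sheaves of rank 2.
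\end{abstract}

\maketitle

\section{Introduction}

Max Noether \cite{N} proved in 1880 that the canonical ring of a smooth nonhyperelliptic curve is generated in degree one. The classical argument also applies to integral Gorenstein curves. Beyond these, the dualizing sheaf $\ww$ is not invertible and its powers acquire torsion. It is customary to discard the torsion, setting $\sF^n:=\Sym^n\sF/{\rm Torsion}$, and the theorem then takes the following form.

\begin{noe}
If $C$ is a nonhyperelliptic integral projective curve over an algebraically closed field, then $\Sym^nH^0(\ww)\to H^0(\ww^n)$ is surjective for all $n\geq 1$.
\end{noe}

Martins \cite{Mt} obtained this when the non-Gorenstein points are unibranch. The general statement is Theorem 1 of Abrantes, Contiero and Martins \cite{ACM}. The published version of that work allows at most two branches at a non-Gorenstein point, and the proof was completed by Gagliardi and Martins \cite{GM}.

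For smooth curves, Noether's theorem is one case of a much wider result \cite[Thm.~1]{GL}, which also contains Castelnuovo's theorem on line bundles of degree at least $2g+1$.

\begin{grl}
If $\sF$ is a very ample line bundle on a smooth complex projective curve $C$, and $\cliff(\sF)<\cliff(C)$, then $\Sym^nH^0(\sF)\to H^0(\sF^n)$ is surjective for all $n\geq 1$.
\end{grl}

On singular curves, the results we are aware of concern either $\ww$ or invertible sheaves of large degree; see, for instance, \cite{FT,KM}. Our main result is the whole Green--Lazarsfeld theorem, with no condition on the singularities and for sheaves which need not be invertible. As in \cite{ACM}, torsion free sheaves of rank 1 are allowed in the definition of $\cliff(C)$. A subspace $V\subset H^0(\sF)$ is \emph{very ample} if it maps onto every quotient of $\sF$ of length at most 2.

\begin{main}\label{T1}
Let $C$ be an integral projective curve of arithmetic genus $g\geq 2$ over an algebraically closed field.
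\begin{itemize}
\item[(i)] Let $\sF$ be a torsion free sheaf of rank $1$, generated by a subspace $V\subset H^0(\sF)$ with $\dim V\geq 2$. If $h^1(\sF)=0$, assume that $V$ is very ample. If
\begin{equation}\label{bound}
\cliff(\sF)+\codim V<\cliff(C),
\end{equation}
then the maps
$$
V\otimes H^0(\sF)^{\otimes(n-1)}\longrightarrow H^0(\sF^{\otimes n})
$$
are surjective for all $n\geq 2$. In particular, $\Sym^nH^0(\sF)$ maps onto $H^0(\Sym^n\sF)$ and onto $H^0(\sF^n)$.
\item[(ii)] If $g\geq 4$, then $C$ carries a pair $(\sF,V)$, with $V$ generating $\sF$ and $h^1(\sF)=1$, for which the two sides of \eqref{bound} are equal and surjectivity fails for $n=2$.
\end{itemize}
\end{main}

For $V=H^0(\sF)$, condition \eqref{bound} is the familiar $\deg\sF\geq 2g+1-2h^1(\sF)-\cliff(C)$. The systems in (ii) are in general incomplete. We actually prove a version of (i) in which the factors may be different and all of them incomplete, namely Theorem \ref{many}. For smooth curves, two different factors were studied by Butler \cite{Bu}, and the role of $\codim V$ is closely related to Ginensky's results on ranks of Schiffer variations \cite{Gi}.

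Already for $\sF=\ww$ and $V=H^0(\ww)$, the conclusion is stronger than that of \cite{ACM,GM}, because the torsion is kept. For $g\geq 3$ we find that the maps $H^0(\ww)^{\otimes n}\to H^0(\ww^{\otimes n})$ are all surjective if and only if $\cliff(C)>0$ (Theorem \ref{equiv}). So the exception which has to be made for rational nearly normal curves in \cite[Thm.~4.1]{ACM} comes from discarding torsion. The difference can be large: in Example \ref{exam} one has $h^0(\ww^2)=2g$, whereas $h^0(\ww^{\otimes 2})\geq g^2-g+1$.

If torsion is discarded and one factor is $\ww$, then no numerical hypothesis is needed on the other factor.

\begin{main}\label{T2}
Let $\sF$ be a globally generated torsion free sheaf of rank $1$ on an integral projective curve $C$ over an algebraically closed field. Set $r:=h^0(\sF)-1$ and $\sF\ww:=(\sF\otimes\ww)/{\rm Torsion}$. Then
$$
H^0(\sF)\otimes H^0(\ww)\longrightarrow H^0(\sF\ww)
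$$
is surjective, unless $r\geq 2$ and $\sF\cong\varphi^*\oo_{\pp^1}(r)$ for a finite morphism $\varphi:C\to\pp^1$. In that case the cokernel has dimension $r-1$.
\end{main}

For smooth curves the surjectivity is due to Green \cite[Sec.~4.b]{Gr}. Taking $\sF=\ww^n$, one recovers the theorem of \cite{ACM,GM} in full, without any use of semigroups of values.

The proof of Theorem \ref{T1} follows the plan of Green and Lazarsfeld. A failure of surjectivity gives a sheaf of rank 2 with many sections, and a large subsheaf of it contradicts the definition of $\cliff(C)$. The large subsheaf comes from the next result.

\begin{main}\label{T3}
On an integral projective curve of arithmetic genus $g$ over an algebraically closed field, every torsion free sheaf $\sE$ of rank $2$ has a subsheaf $\sA$ of rank $1$ with $2\deg\sA\geq\deg\sE-g$.
\end{main}

For smooth curves this is the theorem of Segre and Nagata \cite{Na}, and Ballico \cite{Ba} proved it for flat limits of locally free sheaves. We point out that the abstract of \cite{Ba} also announces non-Gorenstein counterexamples for $g\geq 9$. With degrees defined by Euler characteristics, that assertion is incompatible with Theorem \ref{T3}. We have not examined those examples; our proof is given in full and does not use \cite{Ba}.

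Theorem \ref{T3} is proved in Section \ref{last}, together with an auxiliary bound on the gonality. That section does not depend on Sections \ref{sec1}--\ref{app}.

\section{Preliminaries}

Throughout, $C$ is an integral projective curve of arithmetic genus $g$ over an algebraically closed field $k$, with structure sheaf $\oo$ and function field $K$. By a \emph{sheaf of rank $r$} we mean a torsion free coherent one. Its degree is $\chi-r\chi(\oo)$. Tensor products are taken over $\oo$ and may have torsion. The dual of a vector space $V$ is $V^\vee$.

For $\sF$ of rank 1 put $\sF^*:=\shom(\sF,\ww)$. Since $C$ is Cohen--Macaulay, duality gives
$$
\mathcal{E}{\rm xt}^1(\sF,\ww)=0,\qquad \sF^{**}=\sF,\qquad H^i(\sF^*)=H^{1-i}(\sF)^\vee .
$$
We often regard sheaves of rank 1 as fractional ideal sheaves, so that $\shom(\sG,\sF)=(\sF:\sG)$. If $g\geq 1$, then $\ww$ is globally generated; see \cite{KM}.

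\begin{defi}
Let $\sF$ have rank 1. A subspace $V\subset H^0(\sF)$ is \emph{$p$-very ample} if $V\to H^0(\sQ)$ is surjective for every quotient $\sQ$ of $\sF$ of length at most $p+1$. For $p=0$ this says that $V$ generates $\sF$, and for $p=1$ that $V$ is very ample. We write $\codim V:=h^0(\sF)-\dim V$.
\end{defi}

The \emph{gonality} $\gon(C)$ is the least degree of a sheaf of rank 1 with $h^0\geq 2$. The \emph{Clifford index} of a sheaf $\sF$ of rank 1 is
$$
\cliff(\sF):=\deg\sF-2(h^0(\sF)-1)=g+1-h^0(\sF)-h^1(\sF).
$$
We say that $\sF$ \emph{contributes} if $h^0(\sF)\geq 2$ and $h^1(\sF)\geq 2$. For $g\geq 2$, we let $\cliff(C)$ be the least Clifford index of a contributing sheaf, or $\lfloor (g-1)/2\rfloor$ if there is none.

Proposition \ref{gon} below gives $\gon(C)\leq\lfloor (g+3)/2\rfloor$. For $g\geq 4$ this is at most $g-1$, so a sheaf computing the gonality contributes. Therefore, for all $g\geq 2$,
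\begin{equation}\label{half}
2\cliff(C)\leq g-1 .
\end{equation}
By Clifford's theorem for integral curves, $\cliff(C)\geq 0$. For $g\geq 3$, equality holds if and only if $\gon(C)=2$, and if and only if $C$ is hyperelliptic or rational nearly normal; see \cite[App.]{EKS} and \cite[Sec.~3]{FGMS}. Here \emph{nearly normal} means that the conductor has colength 1 in $\oo$.

Let $\Omega:=\ww\otimes K$, a constant sheaf. For any coherent sheaf $\sM$ we have $\Ext^1(\sM,\Omega)=0$ and $\Ext^1(\sM,\ww)=H^0(\sM)^\vee$. Hence there is an exact sequence, natural in $\sM$,
\begin{equation}\label{res}
0\to\Hom(\sM,\ww)\to\Hom(\sM,\Omega)\to\Hom(\sM,\Omega/\ww)\to H^0(\sM)^\vee\to 0 .
\end{equation}
So every functional on $H^0(\sM)$ is \emph{represented} by a map $\sM\to\Omega/\ww$, and it vanishes exactly when this map lifts to $\Omega$.

\begin{lem}\label{ext}
Let $\sF$ and $\sG$ have rank $1$. Each $\xi\in H^0(\sF\otimes\sG)^\vee$ gives an extension
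\begin{equation}\label{extension}
0\longrightarrow\sG^*\longrightarrow\sE\longrightarrow\sF\longrightarrow 0
\end{equation}
which splits if and only if $\xi=0$, and whose connecting map $\partial:H^0(\sF)\to H^0(\sG)^\vee$ is $s\mapsto\xi(s\otimes\cdot\,)$. Every extension of $\sF$ by $\sG^*$ arises in this way.
\end{lem}

\begin{proof}
The sequence
$$
0\to\sG^*\to\shom(\sG,\Omega)\to\shom(\sG,\Omega/\ww)\to 0
$$
is exact, and its cohomology sequence is \eqref{res} for $\sM=\sG$. A representative of $\xi$ is the same as a map $\sF\to\shom(\sG,\Omega/\ww)$, and we define \eqref{extension} by pulling back along it. The pullback splits exactly when the representative lifts to $\Omega$. The formula for $\partial$ follows from the naturality of \eqref{res}. Conversely, given any extension, a splitting at the generic point extends $\sG^*\to\shom(\sG,\Omega)$ to $\sE$, and this exhibits the extension as such a pullback.
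\end{proof}

\section{Proof of Theorem 1}\label{sec1}

In this section $g\geq 2$. We set $c:=\cliff(C)$ and $N:=g+1-c$. A contributing sheaf has $h^0+h^1\leq N$. By \eqref{half} we have $2N\geq g+3$, and in particular $N\geq 3$.

\begin{lem}\label{num}
Let $\sE$ be a sheaf of rank $2$ with $h^0(\sE)\geq N$, $h^1(\sE)\geq N$ and $h^0(\sE)+h^1(\sE)\geq 2N+2$. Then there is an exact sequence $0\to\sA\to\sE\to\sB\to 0$, with $\sA$ and $\sB$ of rank $1$, such that $h^1(\sA)\leq 1$ and $h^0(\sB)\leq 1$.
\end{lem}

\begin{proof}
Let $\sA$ be the saturation of a subsheaf given by Theorem \ref{T3}, and let $\sB:=\sE/\sA$. Put $a_i:=h^i(\sA)$ and $b_i:=h^i(\sB)$. Then
$$
a_0+b_0\geq N,\qquad a_1+b_1\geq N,\qquad a_0+a_1+b_0+b_1\geq 2N+2 .
$$
If $\sA$ contributes, then $a_0,a_1\leq N-2$, so $\sB$ contributes as well. The four numbers then add up to at most $2N$, which is false. So $\sA$ does not contribute, and for the same reason neither does $\sB$. As $N\geq 3$, we get a cycle of implications
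$$
a_0\geq 2\ \Rightarrow\ a_1\leq 1\ \Rightarrow\ b_1\geq 2\ \Rightarrow\ b_0\leq 1\ \Rightarrow\ a_0\geq 2 .
$$
By the choice of $\sA$ we have $(a_0+b_1)-(a_1+b_0)=\chi(\sA)-\chi(\sB)\geq -g$. Hence $2(a_0+b_1)\geq 2N+2-g\geq 5$. So $a_0\geq 2$ or $b_1\geq 2$, and all the statements in the cycle hold.
\end{proof}

We can now treat two factors. Note that if $h^0(\sF)\geq 2$ and $\cliff(\sF)<c$, then $h^1(\sF)\leq 1$.

\begin{prop}\label{two}
Let $\sF$ and $\sG$ have rank $1$, and let $V\subset H^0(\sF)$ and $W\subset H^0(\sG)$ be generating subspaces of dimension at least $2$. Assume that
$$
\max\{\cliff(\sF),\cliff(\sG)\}+\codim V+\codim W<c
$$
and that $V$ is $p$-very ample for $p:=\codim W+1-h^1(\sG)$. Then the map $V\otimes W\to H^0(\sF\otimes\sG)$ is surjective.
\end{prop}

\begin{proof}
Let $\xi\in H^0(\sF\otimes\sG)^\vee$ vanish on $V\otimes W$, and form the extension \eqref{extension}. We have to show that it splits. Since $\partial(V)$ lies in the annihilator $W^\perp$ of $W$, the rank of $\partial$ is at most $\codim V+\codim W$. Put $i:=h^1(\sF)$ and $j:=h^1(\sG)$, both at most 1. Then
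\begin{align*}
h^0(\sE)&=j+h^0(\sF)-\rk\partial\ \geq\ N+1+j-i,\\
h^1(\sE)&=i+h^0(\sG)-\rk\partial\ \geq\ N+1+i-j.
\end{align*}
So Lemma \ref{num} provides $\sA$ and $\sB$. As $h^1(\sG^*)=h^0(\sG)\geq 2$, the saturated subsheaves $\sA$ and $\sG^*$ of $\sE$ are distinct, and hence $\sA\cap\sG^*=0$. The sheaf $\sQ:=\sE/(\sA\oplus\sG^*)$ has finite length, and we have a commutative diagram with exact rows and surjective vertical maps
$$
\begin{array}{ccccccccc}
0&\to&\sG^*&\to&\sE&\to&\sF&\to&0\\
&&\|&&\downarrow&&\downarrow&&\\
0&\to&\sG^*&\to&\sB&\to&\sQ&\to&0.
\end{array}
$$
Thus $\partial$ factors through the connecting map $\partial':H^0(\sQ)\to H^0(\sG)^\vee$ of the second row. The kernel of $\partial'$ has dimension $h^0(\sB)-j\leq 1-j$. So the image of $V$ in $H^0(\sQ)$ has dimension at most $\dim W^\perp+1-j=p$.

Since $V$ is $p$-very ample, $\sQ$ has no quotient of length $p+1$. Hence its length is at most $p$, and $V$ maps onto $H^0(\sQ)$. It follows that the image of $\partial'$ lies in $W^\perp$. But this image is the kernel of $H^1(\sG^*)\to H^1(\sB)$, which is the annihilator of $H^0(\sB^*)\subset H^0(\sG)$. Therefore $W\subset H^0(\sB^*)$. As $W$ generates $\sG$, we get $\sB^*=\sG$. So $\sG^*\to\sB$ is an isomorphism, and the extension splits.
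\end{proof}

The base point free pencil trick is not available for passing to more factors, since our sheaves may need many local generators. The next lemma replaces it.

\begin{lem}\label{three}
Let $\sF_1$ and $\sF_2$ have rank $1$, with generating spaces of sections $V_1$ and $V_2$ such that $\dim V_1\geq 2$ and $\dim V_2\geq 3$. Let $\sG$ be a coherent sheaf of generic rank $1$, possibly with torsion, such that $h^1(\sG)\leq 1$. Then
$$
H^0(\sF_1\otimes\sF_2\otimes\sG)=V_1\cdot H^0(\sF_2\otimes\sG)+V_2\cdot H^0(\sF_1\otimes\sG).
$$
\end{lem}

\begin{proof}
Put $\sM:=\sF_1\otimes\sF_2\otimes\sG$. Trivialize the three factors at the generic point. Then $V_1,V_2\subset K$, and both $\Hom(\sM,\Omega)$ and $\Hom(\sG,\Omega)$ are identified with $H^0(\Omega)$. Since $\dim\Hom(\sG,\ww)=h^1(\sG)\leq 1$, there is a nonzero $\zeta\in H^0(\Omega)$ with $\Hom(\sG,\ww)\subset k\zeta$.

Let $\phi:\sM\to\Omega/\ww$ represent a functional which vanishes on the right hand side. For nonzero $s\in V_1$, the composite of $\phi$ with $s:\sF_2\otimes\sG\to\sM$ lifts to $\Omega$, by \eqref{res}. As $s$ is generically an isomorphism, there is $\psi_s:\sM\to\Omega$ which agrees with $\phi$, modulo $\ww$, on the image of $s$. In the same way, each nonzero $t\in V_2$ gives $\psi'_t:\sM\to\Omega$ which agrees with $\phi$ on the image of $t:\sF_1\otimes\sG\to\sM$.

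The difference $\psi_s-\psi'_t$ maps $s\otimes t\otimes\sG$ into $\ww$. So
$$
\psi_s-\psi'_t=b(s,t)\,\frac{\zeta}{st}\qquad\text{with } b(s,t)\in k .
$$
Taking an alternating sum of four such equations, we get
\begin{equation}\label{cocycle}
b(s,t)\,s't'-b(s,t')\,s't-b(s',t)\,st'+b(s',t')\,st=0
\end{equation}
for all nonzero $s,s'\in V_1$ and $t,t'\in V_2$.

Fix $s$ and $t$, and choose $s'$ with $x:=s'/s$ nonconstant. The space $t^{-1}V_2$ contains a nonconstant $y$ which is not a fractional linear function of $x$. Indeed, take independent elements $1,y_1,y_2$ in it. If $y_1$ and $y_2$ are both fractional linear in $x$, then their poles are distinct, and $y_1+y_2$ has degree 2 in $x$. For such a $y$, the functions $1,x,y,xy$ are linearly independent. So \eqref{cocycle} with $t'=yt$ gives $b(s,t)=0$.

Thus $\psi_s=\psi'_t$ for all $s$ and $t$, and $\psi_s$ does not depend on $s$. Since $V_1$ generates $\sF_1$, this map lifts $\phi$ on the whole of $\sM$. Hence the functional is zero.
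\end{proof}

\begin{thm}\label{many}
Let $\sF_1,\ldots,\sF_n$ be sheaves of rank $1$, where $n\geq 2$, and let $V_i\subset H^0(\sF_i)$ be generating subspaces of dimension at least $2$ and codimension $r_i$. Assume, for each $i\geq 2$, that
$$
\max\{\cliff(\sF_1),\cliff(\sF_i)\}+r_1+r_i<\cliff(C)
$$
and that $V_1$ is $(r_i+1-h^1(\sF_i))$-very ample. Then the map
$$
V_1\otimes\cdots\otimes V_n\longrightarrow H^0(\sF_1\otimes\cdots\otimes\sF_n)
$$
is surjective.
\end{thm}

\begin{proof}
The case $n=2$ is Proposition \ref{two}. Let $n\geq 3$ and $\sG:=\sF_1\otimes\cdots\otimes\sF_{n-2}$. Nonzero sections of the other factors give a map $\sF_1\to\sG$ with cokernel of finite length, so $h^1(\sG)\leq h^1(\sF_1)\leq 1$. Also,
$$
\dim V_n=g+1-h^1(\sF_n)-\cliff(\sF_n)-r_n\geq N\geq 3 .
$$
By Lemma \ref{three}, the target is $V_{n-1}\cdot H^0(\sG\otimes\sF_n)+V_n\cdot H^0(\sG\otimes\sF_{n-1})$. By induction, both summands lie in the image.
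\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For (i), apply Theorem \ref{many} with all $\sF_i=\sF$, with $V_1=V$, and with $V_i=H^0(\sF)$ for $i\geq 2$. The last assertion follows because the surjections $\sF^{\otimes n}\to\Sym^n\sF\to\sF^n$ have kernels of finite length, and so are surjective on global sections.

For (ii), we only use that some sheaf contributes. Let $\sA$ be a contributing sheaf with $\cliff(\sA)=c$. It is globally generated, for otherwise its sections would generate a contributing sheaf of smaller Clifford index. The same holds for $\sA^*=(\ww:\sA)$. So there are nonzero $a\in H^0(\sA)$ and $b\in H^0(\sA^*)$ with no common zero on the normalization $\cb$, when viewed as sections of $\oo_{\cb}\sA$ and $\oo_{\cb}\sA^*$. Let
$$
\sF:=b\sA+a\sA^*\subset\ww .
$$
Then $\sF^*=b^{-1}\sA^*\cap a^{-1}\sA$, and the maps $f\mapsto(fa,fb)$ and $(u,v)\mapsto bu-av$ give an exact sequence
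\begin{equation}\label{sharp}
0\longrightarrow\sF^*\longrightarrow\sA\oplus\sA^*\longrightarrow\sF\longrightarrow 0 .
\end{equation}
A global section of $\sF^*$ has no pole on $\cb$, so $h^1(\sF)=h^0(\sF^*)=1$. The image $V$ of $H^0(\sA\oplus\sA^*)$ generates $\sF$ and has dimension $g-c$. Hence
$$
\cliff(\sF)+\codim V=g+1-h^1(\sF)-\dim V=c .
$$
If \eqref{sharp} split, then $\sF^*$ would be globally generated, hence equal to $\oo$. Then $\sA$ or $\sA^*$ would embed in $\oo$, which is impossible as both have two independent sections. By Lemma \ref{ext}, the sequence \eqref{sharp} comes from a nonzero functional on $H^0(\sF\otimes\sF)$. This functional vanishes on $V\otimes H^0(\sF)$ because $\partial(V)=0$.
\end{proof}

\section{Proof of Theorem 2}

We use a known linear analogue of Vosper's theorem (compare \cite{BSZ}), which has a short proof in a function field. Here $UU'$ denotes the span of the products.

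\begin{lem}\label{vosper}
Let $U,U'\subset K$ be subspaces of finite dimensions $a,b\geq 2$. If $\dim UU'\leq a+b-1$, then $UU'=u\langle 1,x,\ldots,x^{a+b-2}\rangle$ for some nonzero $u\in K$ and nonconstant $x\in K$.
\end{lem}

\begin{proof}
Let $v$ be the valuation at a smooth point of $C$. On the nonzero elements of a finite dimensional subspace $T\subset K$ it takes exactly $\dim T$ values. Let $T_i$ be the $i$-dimensional subspace corresponding to the $i$ largest values.

Put $V:=UU'$. The set $v(U)+v(U')\subset v(V)$ has at least $a+b-1$ elements, and it has exactly that many only if $v(U)$ and $v(U')$ are arithmetic progressions with the same difference. So this is the case, and $v(V)=v(U)+v(U')$. Comparing values, we obtain $U_iU'_j=V_{i+j-1}$ for all $i\leq a$ and $j\leq b$.

Rescale $U$ and $U'$ so that $U_1=U'_1=k$. Then $U_i=V_i$ and $U'_j=V_j$. Write $V_2=\langle 1,x\rangle$. From $V_{i+1}=U_iU'_2=V_iV_2$ we get $U=\langle 1,\ldots,x^{a-1}\rangle$, and likewise $U'=\langle 1,\ldots,x^{b-1}\rangle$.
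\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Regard $\sF$ as a fractional ideal sheaf and put $V:=H^0(\sF)$. Suppose that a nonzero $\xi\in H^0(\sF\ww)^\vee$ vanishes on $V\cdot H^0(\ww)$. Since $(\sF\ww)^*=(\oo:\sF)$, we may view $\xi$ as a class in $H^1(\oo:\sF)$, and $s\xi=0$ in $H^1(\oo)$ for all $s\in V$. Represent $\xi$ by a repartition $(f_P)_{P\in C}$, with $f_P\in K$ almost all zero, and set
$$
W:=\{(a,s)\in K\times V\ |\ sf_P-a\in\oo_P\ \text{for all } P\in C\}.
$$
The projection $W\to V$ is surjective with kernel $k(1,0)$, so $\dim W=r+2$. Moreover,
\begin{equation}\label{nontriv}
\text{there is no } f\in K \text{ such that } (fs,s)\in W \text{ for all } s\in V.
\end{equation}
Indeed, since $V$ generates $\sF$, such an $f$ would give $f_P-f\in(\oo:\sF)_P$ for all $P$, that is, $\xi=0$.

If $(a,s)$ and $(b,t)$ are in $W$, then $at-bs=s(tf_P-b)-t(sf_P-a)$ lies in $\sF_P$ for every $P$. So the determinant defines a $k$-linear map $\det:\wedge^2W\to V$. By \eqref{nontriv} we have $r\geq 1$. The Grassmannian of planes in $W$ has dimension $2r\geq r+1$, so it meets $\pp(\ker\det)$. Hence there is a nonzero $w\in W$ for which
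$$
U:=\{u\in K\ |\ uw\in W\}
$$
has dimension at least 2. Note that $(1,0)\notin Uw$, since $W\cap K(1,0)=k(1,0)$.

The space $U':=\det(w,W)$ has dimension $r+2-\dim U\geq 1$, and $UU'\subset V$ because $u\det(w,w')=\det(uw,w')$. If $\dim U'=1$, then $W=k(1,0)\oplus Uw$, against \eqref{nontriv}. So $\dim U'\geq 2$, whence $r\geq 2$, and Lemma \ref{vosper} gives $V=u\langle 1,x,\ldots,x^r\rangle$. After a fractional linear change of $x$ and a change of the embedding of $\sF$ in $K$, we may assume that $V=\langle 1,x,\ldots,x^r\rangle$ and that $x$ has no pole over a singular point.

Choose $(a_i,x^i)\in W$ for $0\leq i\leq r$. For $i<r$, the function $y:=a_{i+1}-xa_i$ is a global section of $\oo+x\oo$. So both $y$ and $x^{r-1}y$ lie in $V$, which forces $y\in\langle 1,x\rangle$. Adding constants to the $a_i$, we can arrange that
$$
a_{i+1}-xa_i=\alpha_i\in k\quad(0\leq i<r),\qquad \alpha_{r-1}=0 .
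$$
Suppose $x\notin\oo_P$ for some singular point $P$. The elements $h_i:=x^if_P-a_i$ of $\oo_P$ satisfy $xh_i=h_{i+1}+\alpha_i$ for $i<r$. In particular $xh_i\in\oo_P$, so $h_i$ is not a unit for $i<r$. Evaluating at a point of the normalization over $P$, we find $\alpha_i=0$ for $i\leq r-2$. Then $a_i=a_0x^i$ for all $i$, against \eqref{nontriv}. Therefore $x$ is regular at all singular points. It defines a finite morphism $\varphi:C\to\pp^1$, and $\sF\cong\varphi^*\oo_{\pp^1}(r)$.

Conversely, let $\sF=\varphi^*\oo_{\pp^1}(r)$ with $h^0(\sF)=r+1\geq 3$. Then $V=H^0(\oo_{\pp^1}(r))$ and $\varphi_*\oo=\oo_{\pp^1}\oplus\bigoplus_i\oo_{\pp^1}(-m_i)$, with all $m_i>r$. By duality,
$$
\varphi_*\ww=\oo_{\pp^1}(-2)\oplus\bigoplus_i\oo_{\pp^1}(m_i-2).
$$
The map $V\otimes H^0(\varphi_*\ww)\to H^0((\varphi_*\ww)(r))$ is zero on the first summand and surjective on the others. So its cokernel is $H^0(\oo_{\pp^1}(r-2))$, of dimension $r-1$.
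\end{proof}

\section{Applications}\label{app}

We first check that Theorem \ref{T2} contains the theorem of \cite{ACM,GM}. Let $C$ be nonhyperelliptic of genus $g\geq 2$, and suppose that $H^0(\ww^n)\otimes H^0(\ww)\to H^0(\ww^{n+1})$ is not surjective for some $n\geq 1$. Then $\ww^n\cong\varphi^*\oo_{\pp^1}(r)$, with $r=h^0(\ww^n)-1$ and $\deg\varphi\geq 3$. As $\ww^n$ is invertible, so is $\ww$, and $n(2g-2)\geq 3r$. This is impossible, since $r=g-1$ for $n=1$ and $r=(2n-1)(g-1)-1$ for $n\geq 2$.

Next we show that very ampleness cannot be dropped from Theorem \ref{T1}.

\begin{prop}\label{nec}
Let $\sF$ be a globally generated sheaf of rank $1$ with $h^0(\sF)\geq 2$. If $H^0(\sF)$ is not very ample, then $\Sym^nH^0(\sF)\to H^0(\Sym^n\sF)$ is not surjective for $n>2g$.
\end{prop}

\begin{proof}
Let $\sQ$ be a quotient of $\sF$ of length 2 in which $H^0(\sF)$ has a one-dimensional image. This image generates $\sQ$, so $\sQ$ is cyclic and $\Sym^n\sQ$ has length 2. The image of $\Sym^nH^0(\sF)$ in it is one-dimensional.

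Some nonzero section of $\sF$ vanishes at a smooth point $P$. So $\oo(nP)$ embeds in $\sF^n$, and the kernel of $\Sym^n\sF\to\Sym^n\sQ$ has, modulo torsion, degree at least $n-2>2g-2$. Its first cohomology vanishes, and so $H^0(\Sym^n\sF)$ maps onto $H^0(\Sym^n\sQ)$.
\end{proof}

For the dualizing sheaf we obtain the following equivalences.

\begin{thm}\label{equiv}
For $g\geq 3$, the following are equivalent:
\begin{itemize}
\item[(i)] $\cliff(C)>0$, that is, $C$ is neither hyperelliptic nor rational nearly normal;
\item[(ii)] $H^0(\ww)^{\otimes n}\to H^0(\ww^{\otimes n})$ is surjective for all $n\geq 1$;
\item[(iii)] $H^0(\ww)^{\otimes 2}\to H^0(\ww^{\otimes 2})$ is surjective;
\item[(iv)] $\Sym^nH^0(\ww)\to H^0(\Sym^n\ww)$ is surjective for all $n\geq 1$.
\end{itemize}
\end{thm}

\begin{proof}
Since $\cliff(\ww)=0$ and $h^1(\ww)=1$, Theorem \ref{T1} shows that (i) implies the other three. Assume $\cliff(C)=0$. Then some sheaf contributes, and the proof of Theorem \ref{T1}(ii) yields $\sF\subset\ww$ and $V$ of dimension $g$. So $V=H^0(\ww)$ and $\sF=\ww$, and (iii) fails. There is also a sheaf $\sA\supset\oo$ of degree 2 with $h^0(\sA)\geq 2$. Then $\sA^*$ has colength 2 in $\ww$ and $h^0(\sA^*)\geq g-1$. So $H^0(\ww)$ is not very ample, and (iv) fails by Proposition \ref{nec}.
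\end{proof}

\begin{exam}\label{exam}
For $g\geq 4$, let $C$ be the rational monomial curve whose only singular point $P$ has semigroup $\{0,g,g+2,g+3,\ldots\}$. These curves appear in the proof of \cite[Thm.~3(iv)]{ACM} and have Clifford index 1. In a suitable trivialization, $\ww_P$ has values $\mathbb{N}\setminus\{1,g+1\}$ and $H^0(\ww)=\langle 1,t^2,t^3,\ldots,t^g\rangle$. Hence $h^0(\ww^2)=2g$.

The module $\ww_P$ has the $g-1$ minimal generators $1,t^2,\ldots,t^{g-1}$, so $\ww_P\otimes\ww_P$ needs $(g-1)^2$ generators. On the other hand, $\ww_P^2$ needs at most $g$, the multiplicity of $P$. So the torsion of $\ww^{\otimes 2}$ has length at least $(g-1)^2-g$, and $h^0(\ww^{\otimes 2})\geq g^2-g+1$. By Theorem \ref{equiv}, all these sections come from the $g^2$-dimensional space $H^0(\ww)^{\otimes 2}$.
\end{exam}

\section{On Maximal Subsheaves and Gonality}\label{last}

It remains to prove Theorem \ref{T3} and the bound on the gonality. Both are classical for smooth curves \cite{Na,KL}, so we assume that $C$ is singular.

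Let $\pi:\cb\to C$ be the normalization, $\gb$ its genus, $\ob:=\pi_*\oo_{\cb}$ and $\delta:=g-\gb$. Let $\mathscr{C}$ be the conductor and $Z$ the divisor it defines on $\cb$. Set
$$
\rb:=H^0(\ob/\mathscr{C}),\qquad R:=H^0(\oo/\mathscr{C}),\qquad \Gamma:=\rb^{\times}.
$$
Thus $\dim\rb/R=\delta$, and $\Gamma$ is the product of a torus and a connected unipotent group.

Given a component $J$ of ${\rm Pic}(\cb)$, let $q:\cb\times J\to J$ be the projection. Let $\sL$ be a Poincar\'e bundle which is trivial on $\{p_0\}\times J$ for some point $p_0$. All its restrictions $\sL_p$ to $\{p\}\times J$ are then algebraically trivial. The trivializations of $\sL$ along $Z$ form a Zariski locally trivial $\Gamma$-torsor $\mathcal{T}\to J$. We also fix an effective divisor $D$ on $\cb$, disjoint from $Z$ and of sufficiently large degree.

The following lemma is an elementary case of the positivity theorem for cones of Fulton and Lazarsfeld \cite{FL2}.

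\begin{lem}\label{cone}
Let $E$ be a vector bundle on a projective variety $S$, having a filtration whose quotients are ample line bundles. Let $Y\subset E$ be an irreducible closed cone with $\dim Y\geq\rk E$. Then every section of $E$ meets $Y$.
\end{lem}

\begin{proof}
All sections of $E$ induce the same Gysin map \cite[Cor.~6.5]{Fu}. So it is enough to show that the intersection class of $Y$ with the zero section is represented by a nonzero effective cycle with rational coefficients. This is clear in rank 0.

Otherwise let $E'\subset E$ be the last step of the filtration, so that $M:=E/E'$ is an ample line bundle. Then $E'$ is a Cartier divisor on $E$, whose line bundle is the pullback of $M$. By induction, it suffices to represent $E'\cdot[Y]$ by a nonzero effective rational combination of cones in $E'$. If $Y\not\subset E'$, take the components of $Y\cap E'$, which is nonempty because it contains zero vectors. If $Y\subset E'$, then the image of $Y$ in $S$ is closed, of dimension at least $\dim Y-\rk E'\geq 1$. A general divisor of a high power of $M$ meets this image properly and nontrivially, and its preimage cuts the required cycle on $Y$.
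\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We have to find $\sA$ with $2\chi(\sA)\geq\chi(\sE)-g$. Let $\eb:=\pi^*\sE/{\rm Torsion}$, a vector bundle on $\cb$. Omitting $\pi_*$, we have $\mathscr{C}\eb\subset\sE\subset\eb$. Put
$$
W:=H^0(\eb/\mathscr{C}\eb),\qquad W_0:=H^0(\sE/\mathscr{C}\eb).
$$
Then $W$ is an $\rb$-module, and $W_0$ is an $R$-submodule of codimension $\chi(\eb)-\chi(\sE)$. For $w\in W$, let $\rho(w)$ be the rank of the linear map $\rb\to W/W_0$, $f\mapsto fw$. Let $\rho$ be the maximum of $\rho(w)$ for $w\in W_0$, attained at $w_0$. Since $Rw_0\subset W_0$, we have $\rho\leq\delta$.

Let $Y\subset W$ be the closure of $\Gamma\cdot W_0$. It is an irreducible $\Gamma$-stable cone. The function $\rho(w)$ is $\Gamma$-invariant and lower semicontinuous, so
\begin{equation}\label{rho}
\rho(w)\leq\rho\qquad\text{for all } w\in Y .
\end{equation}
The differential of $\Gamma\times W_0\to W$ at $(1,w_0)$ has image $\rb w_0+W_0$. Hence $\dim Y\geq\dim W_0+\rho$, that is,
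\begin{equation}\label{codim}
\dim W-\dim Y\leq\chi(\eb)-\chi(\sE)-\rho .
\end{equation}

Let $e$ be the largest integer with $2e\leq\chi(\sE)+\gb+\rho-1$. By \eqref{codim},
\begin{equation}\label{count}
\chi(\eb)-2e-1+\gb\ \geq\ \dim W-\dim Y .
\end{equation}
We claim that there are a line bundle $L$ of degree $-e$ on $\cb$ and a nonzero section $s\in H^0(\eb\otimes L)$ with $s|_Z\in Y$. This condition does not depend on the trivialization of $L|_Z$, as $Y$ is $\Gamma$-stable. For $\gb=0$ the claim is immediate from \eqref{count} and the projective dimension theorem.

In general, take $J={\rm Pic}^{-e}(\cb)$ and consider the vector bundles
$$
H:=q_*(\eb(D)\otimes\sL),\qquad G:=q_*\big((\eb(D)\otimes\sL)|_{D+Z}\big).
$$
Their ranks are $\chi(\eb)-2e+2\deg D$ and $2\deg D+\dim W$. Write $\eb$ as an extension of two line bundles. Then $H$ is an extension of two Picard bundles. These have ample duals, because their bundles of lines are symmetric products of $\cb$ on which $\oo(1)$ is given by the ample divisor of cycles containing $p_0$; see \cite{FL1}. An extension of ample bundles is ample \cite{Ha}, so $\oo(1)$ is ample on the bundle $S$ of lines in $H$.

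The bundle $G$ has a filtration with quotients of the form $\sL_p$. Hence $G(1)$ has a filtration on $S$ with ample line bundles as quotients. The restriction map $H\to G$ gives a section of $G(1)$. Let $\mathcal{Y}\subset G(1)$ be the cone with fibre $0\times Y$, where the two factors refer to $D$ and $Z$. It is irreducible, being locally trivial over $S$, and \eqref{count} says exactly that $\dim\mathcal{Y}\geq\rk G$. By Lemma \ref{cone}, the section meets $\mathcal{Y}$. A section of $\eb(D)\otimes L$ which vanishes on $D$ is a section of $\eb\otimes L$, so the claim follows.

Now view $s$ as an embedding $\pi_*L^{-1}\to\eb$, and let $\sA$ be the preimage of $\sE$. Its colength in $\pi_*L^{-1}$ is $\rho(s|_Z)$, which is at most $\rho$ by \eqref{rho}. By the choice of $e$ we have $2e\geq\chi(\sE)+\gb+\rho-2$. Therefore
$$
2\chi(\sA)\ \geq\ 2(e+1-\gb-\rho)\ \geq\ \chi(\sE)-\gb-\rho\ \geq\ \chi(\sE)-g .\qedhere
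$$
\end{proof}

We turn to the bound used in \eqref{half}. It is recorded in \cite[Sec.~3]{FGMS} for smoothable curves, and in \cite[Thm.~3(ii)]{ACM} for certain rational ones. We need it for all curves, so we give a proof by the method of Kempf and Kleiman--Laksov \cite{KL}. It requires a fact from linear algebra.

\begin{lem}\label{linalg}
Let $x$ be an endomorphism of a vector space $M$ of dimension $\delta\geq 2b$. If $\rk(x-\lambda)\geq b$ for all $\lambda\in k$, then $M$ has a subspace $T$ of dimension $b$ with $\dim(T+xT)=2b$.
\end{lem}

\begin{proof}
Let $j\leq b$ be maximal such that $\dim(T+xT)=2j$ for some, and hence for a general, subspace $T$ of dimension $j$. Suppose $j<b$. For such a $T$, the space $M':=T+xT$ has codimension at least 2, and $xv\in M'+kv$ for all $v\notin M'$ by maximality. It follows that $x$ preserves $M'$ and acts on $M/M'$ as a scalar $\lambda$. Hence $T+xT=T+(x-\lambda)M$. As $x$ has finitely many eigenvalues, one $\lambda$ serves for a dense set of $T$. But for general $T$, the right hand side has dimension $\min\{\delta,\,j+\rk(x-\lambda)\}>2j$, a contradiction.
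\end{proof}

\begin{prop}\label{gon}
We have $\gon(C)\leq\lfloor (g+3)/2\rfloor$.
\end{prop}

\begin{proof}
The gonality is the minimum of $\sum_P\dim\big((\oo_P+f\oo_P)/\oo_P\big)$ over nonconstant $f\in K$. After a fractional linear change, a minimizing $f$ has no pole over a singular point. So identifying two smooth points to a node does not decrease the gonality. We may therefore assume that $g=2m$ is even, and we must show $\gon(C)\leq m+1$.

Suppose first that some point $P$ has multiplicity $e_P:=\dim(\ob_P/\mathfrak{m}_P\ob_P)\geq m+2$. Put $\delta_P:=\dim(\ob_P/\oo_P)$, and take an effective divisor $D'$ of degree $g-\delta_P+1$ on the smooth locus. On the curve obtained by normalizing $P$ alone, $\oo(D')$ has a nonconstant section $f$. Consider the sheaf on $C$ which equals $\oo(D')$ away from $P$ and has stalk $k+kf+\mathfrak{m}_P\ob_P$ at $P$. It has the sections $1$ and $f$, and its degree is at most
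$$
(g-\delta_P+1)+(\delta_P-e_P+2)\leq m+1 .
$$
So from now on we assume $e_P\leq m+1$ for all $P$.

Let ${\rm Gr}$ be the Grassmannian of subspaces of codimension $\delta$ in $\rb$, with universal quotient bundle $Q$. Let $X_0\subset{\rm Gr}$ be the closure of the $\Gamma$-orbit of $R$. It has dimension $\delta$, and its points are $R$-submodules of $\rb$. Take $J={\rm Pic}^{m+1}(\cb)$ and $X:=\mathcal{T}\times^{\Gamma}X_0$, a projective variety of dimension $g$. We also write $Q$ for the induced bundle on $X$.

A point of $X$ is a pair $(L,\Lambda)$, where $\Lambda\subset H^0(L|_Z)$ is an $R$-submodule of codimension $\delta$. It defines a subsheaf $\sF\subset\pi_*L$ of degree $m+1$. The space $H^0(\sF)$ is the kernel at $(L,\Lambda)$ of the map of bundles on $X$
$$
q_*\sL(D)\longrightarrow q_*(\sL(D)|_D)\oplus Q .
$$
The rank of the target minus that of the source is $m-2$. For a total Chern class $c$, write $\Delta_{a,b}(c):=c_ac_b-c_{a+1}c_{b-1}$. Let $\theta$ be the theta class on $J$. Numerically, $c(q_*\sL(D))=e^{-\theta}$ and $c(q_*(\sL(D)|_D))=1$; see \cite{KL}. By the Porteous formula \cite[Thm.~14.4]{Fu}, some $\sF$ has $h^0\geq 2$ provided that $\int_X\Delta_{m,m}(e^\theta c(Q))\neq 0$.

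The addition formula for Schur polynomials gives
$$
\Delta_{m,m}(e^\theta c(Q))=\sum_{m\geq a\geq b\geq 0}\Delta_{m-b,m-a}(e^\theta)\,\Delta_{a,b}(c(Q)),
$$
where
$$
\Delta_{i,j}(e^\theta)=\frac{i-j+1}{(i+1)!\,j!}\,\theta^{i+j}.
$$
The direct image of $\Delta_{a,b}(c(Q))$ on $J$ vanishes if $a+b<\delta$. If $a+b>\delta$, it is a characteristic class of positive degree of the $\Gamma$-torsor $\mathcal{T}$. Such a class is a polynomial in the first Chern classes of the line bundles attached to the characters of $\Gamma$ (see \cite{EG}), that is, in the $c_1(\sL_p)$ for $p\in Z$. So it is numerically trivial. Hence our integral is a combination, with positive coefficients, of the numbers
$$
\int_{X_0}\Delta_{a,b}(c(Q)),\qquad m\geq a\geq b\geq 0,\quad a+b=\delta .
$$
These are intersection numbers of $X_0$ with Schubert classes. As ${\rm Gr}$ is homogeneous, each is nonnegative, and it is positive if a corresponding Schubert variety meets $X_0$ in a set with an isolated point \cite[Sec.~12.2]{Fu}. We find such a Schubert variety for $a:=\min\{m,\delta\}$ and $b:=\delta-a$. Note that $b\leq a$, because $\delta\leq 2m$.

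For each singular point $P$, choose $x_P\in\mathfrak{m}_P$ with $x_P\ob_P=\mathfrak{m}_P\ob_P$, and choose distinct scalars $\lambda_P$. Let $x\in R$ have components $\lambda_P+x_P$. Its eigenvalues on $\rb/R$ are the $\lambda_P$. The cokernel of $x-\lambda_P$ is $\ob_P/(\oo_P+\mathfrak{m}_P\ob_P)$, of dimension $e_P-1\leq a$. By Lemma \ref{linalg}, there is $T_1\subset\rb/R$ of dimension $b$ with $\dim(T_1+xT_1)=2b$. Let $T_2\supset T_1$ be a complement of $xT_1$, so that $\dim T_2=a$. Lift $T_1\subset T_2$ isomorphically to subspaces $T_1'\subset T_2'$ of $\rb$.

If $b>0$, then $1$ and $x$ are independent, and the conditions
$$
\dim\big(\Lambda\cap(k\oplus T_1')\big)\geq 1,\qquad \dim\big(\Lambda\cap(\langle 1,x\rangle\oplus T_2')\big)\geq 2
$$
define a Schubert variety of class $\Delta_{a,b}(c(Q))$ through $R$. If $b=0$, we impose only the first condition. In both cases the tangent space at $R$ consists of the maps $\phi:R\to\rb/R$ with $\phi(1)\in T_1$ and $\phi(x)\in T_2$. The tangent space of $X_0$ at $R$ consists of the multiplications by elements $f\in\rb/R$. If $f\in T_1$ and $xf\in T_2$, then $xf=0$, and so $f=0$. Thus $R$ is an isolated point of the intersection, and the integral is positive.
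\end{proof}

In \cite[Sec.~5]{ACM} a curve of genus 5 is quoted as having gonality 5, which would contradict Proposition \ref{gon}. However, its first coordinate, as printed there, is $tu^2+tu^3=t^2u^2$, where $u=t-1$. This function defines a morphism of degree 4 to $\pp^1$.

\end{document}
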